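# The fibers of the spectral map of an arbitrary semialgebraic or o-minimal map

Claude

*Autonomous unpublished manuscript*

**Abstract.** A continuous semialgebraic map $h:N\to M$ induces a map between the prime spectra of the rings of bounded continuous semialgebraic functions. Fernando studied when its fibers are finite in the case where $h$ is an embedding. We treat every $h$ and every prime ideal. We compute the cardinality, Krull dimension and Čech cohomology of the fiber, and the covering dimension and shape of its space of closed points. The finiteness criterion and the topological results hold in every o-minimal expansion of the real field. The formula for the Krull dimension holds exactly in the polynomially bounded ones.

## 1. Introduction

Fix an o-minimal expansion of the real field; the main case is that of semialgebraic sets. Unless stated otherwise, subsets of Euclidean spaces are definable, and maps between them are definable and continuous. No set is assumed locally closed. We put $\dim\emptyset=-1$ and $f^+=\max(f,0)$.

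Let $\mathcal S(M)$ be the ring of functions $M\to\mathbb R$, let $A(M)=\mathcal S^*(M)$ be the subring of bounded ones, and put $\Sigma(M)=\operatorname{Spec}A(M)$. A map $h:N\to M$ induces $h_*:\Sigma(N)\to\Sigma(M)$. For $\mathfrak p\in\Sigma(M)$ put
$$F_{\mathfrak p}=h_*^{-1}(\mathfrak p),\qquad X_{\mathfrak p}=\{\text{closed points of }F_{\mathfrak p}\}.$$
If $\mathfrak p$ is maximal, $X_{\mathfrak p}$ is a fiber of the induced map of maximal spectra, that is, of definable Stone–Čech compactifications.

### Known results

The following results concern the semialgebraic case.

* **Embeddings.** Let $M$ be of pure dimension $d$ and let $h$ be the inclusion of a dense locally compact subset. Let $\mathfrak p$ lie in the closure of $M\setminus N$, but not in the closure of the locus where $M$ fails to be locally compact. Fernando [F, Theorem 1.4] proved that $F_{\mathfrak p}$ is finite if and only if a certain prime $\widehat{\mathfrak p}\subset\mathfrak p$, the *threshold*, has semialgebraic depth $d-1$. In that case $|F_{\mathfrak p}|$ is the number of minimal primes contained in $\mathfrak p$. He also considers other embeddings; see Remark 10.
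* **Special finite maps.** Baro, Fernando and Gamboa proved that $h$ is a branched covering if and only if $h_*$ is one [BFG1]. They also studied the maps for which $\mathcal S(M)\to\mathcal S(N)$ is finite [BFG2].
* **The case where $M$ is a point.** The rings $\mathcal S(N)$ and $A(N)$ have Krull dimension $\dim N$ [CC, GR, FG2]. Carral and Coste [CC] compared the dimensions and cohomology of a normal spectral space with those of its space of closed points.

I know of no earlier finiteness criterion for general maps. Nor do I know of a computation of the dimension or cohomology of the infinite fibers of an embedding.

### The result

For $C$ closed in $M$, the space $\Sigma(C)$ is a closed subspace of $\Sigma(M)$. As shown in §2, there is a unique ultrafilter $\alpha(\mathfrak p)$ of definable subsets of $M$ such that
$$C\in\alpha(\mathfrak p)\iff \mathfrak p\in\Sigma(C)\qquad(C\text{ closed in }M).$$
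We call it the *carrier* of $\mathfrak p$. Let $e(\mathfrak p)$ be the least dimension of one of its members. For the maximal ideal $\mathfrak m_y$ of a point $y\in M$, the carrier is principal and $e(\mathfrak m_y)=0$.

Besides the fiber $h^{-1}(y)$, we attach two invariants to a point $y\in M$.

* The *tube* $T_y$ is the set $T_y(r)=\{x\in N:|h(x)-y|<r\}$ for small $r>0$. By Hardt triviality for $|h-y|$, the inclusions between these sets are homotopy equivalences for small $r$.
* A sequence $(x_i)$ in $N$ *escapes over $y$* if $h(x_i)\to y$ and it has no cluster point in $N$. If there is no such sequence, we say that $h$ is *proper at $y$* and put $\omega(y)=0$. Otherwise $\omega(y)$ is the largest $j$ such that some sequence escaping over $y$ has local dimension $\dim_{x_i}N\ge j$ for all $i$.

**Theorem.** *Let $h:N\to M$ be any continuous definable map. There is a finite definable partition of $M$ such that $\dim h^{-1}(y)$, $\omega(y)$ and the homotopy type of $T_y$ are constant on each piece. Fix any such partition. Given $\mathfrak p\in\Sigma(M)$, take $y$ in the piece that belongs to $\alpha(\mathfrak p)$, and put*
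$$\boxed{\ \mu=\mu(h,\mathfrak p)=\max\{\dim h^{-1}(y),\ \omega(y)-e(\mathfrak p)-1\}.\ }$$

1. ***Size.*** *The fiber $F_{\mathfrak p}$ is empty if and only if $\mu=-1$. It is finite if and only if $\mu\le0$, and then it is discrete with $b_0(T_y)$ points. If $\mu\ge1$, then $|X_{\mathfrak p}|\ge2^{\aleph_0}$, and in the semialgebraic case $|F_{\mathfrak p}|=2^{\aleph_0}$.*
2. ***Shape and cohomology.*** *The space $X_{\mathfrak p}$ is compact Hausdorff and has the shape of $T_y$. For every abelian group $G$,*
$$\check H^*(F_{\mathfrak p};G)\cong\check H^*(X_{\mathfrak p};G)\cong H^*(T_y;G).$$
*In particular, $F_{\mathfrak p}$ has exactly $b_0(T_y)$ connected components.*
3. ***Topological dimension.*** *The covering dimension and the large inductive dimension of $X_{\mathfrak p}$ both equal $\mu$.*
4. ***Krull dimension.*** *The Krull dimension of $F_{\mathfrak p}$ is at least $\mu$. Equality holds for all $h$ and $\mathfrak p$ if and only if the structure is polynomially bounded. In particular, it holds in the semialgebraic case.*

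Part (1) extends Fernando's criterion by removing all hypotheses on $M$, $N$, $h$ and $\mathfrak p$. Parts (2)–(4) describe the infinite fibers, and are new already for his embeddings. Section 8 makes the comparison explicit. It also transfers the theorem to the rings $\mathcal S$ for all embeddings and all proper maps.

We use cell decomposition, dimension theory, triangulation, the Tietze extension theorem and Hardt triviality from [D1]. The last says that, over each piece of a finite partition of its target, a map is a product projection, compatibly with finitely many given subsets of its source.

## 2. Algebraic preliminaries

For $C\subset M$, let $I(C)\subset A(M)$ be the ideal of functions vanishing on $C$. In the semialgebraic case, parts (a)–(d) below are essentially known [FG1, S].

**Lemma 1.** *Let $C,C'$ be closed in $M$, and let $h:N\to M$ be a map.*

*(a) If $|f|\le|g|$ and $g\in\mathfrak p$, then $f\in\mathfrak p$.*

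*(b) Restriction identifies $\Sigma(C)$ with $\{\mathfrak p\supset I(C)\}$. Moreover, $\Sigma(C\cup C')=\Sigma(C)\cup\Sigma(C')$ and $\Sigma(C\cap C')=\Sigma(C)\cap\Sigma(C')$.*

*(c) If $u\in I(C)$, then $A(M)[1/u]=A(M\setminus C)[1/u]$.*

*(d) The map $h_*$ satisfies going up, and its image is $\Sigma(\operatorname{cl}_M h(N))$.*

*(e) If $h$ is proper at every point of $C$, then $h_*^{-1}(\Sigma(C))=\Sigma(h^{-1}(C))$.*

*Proof.* (a) The function $f^2/g$, extended by zero, lies in $A(M)$. So $f^2\in\mathfrak p$.

(b) Restriction is surjective by the Tietze theorem, and $I(C\cup C')=I(C)\cap I(C')$. Let $f\in I(C\cap C')$. The function equal to $0$ on $C$ and to $f$ on $C'$ extends to some $g\in A(M)$. Then $f=g+(f-g)\in I(C)+I(C')$.

(c) For $f\in A(M\setminus C)$, the product $uf$ extends by zero to an element of $A(M)$. Also, $u$ annihilates the kernel of restriction.

(d) Let $\mathfrak a$ be a prime of $A(N)$ or the zero ideal, and suppose that its contraction lies in $\mathfrak p$. We need a prime containing $\mathfrak a$ and lying over $\mathfrak p$. It suffices to show that $u\circ h\in\mathfrak a+\mathfrak pA(N)$ implies $u\in\mathfrak p$.

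Since all functions are bounded, $|u\circ h|\le|a|+f\circ h$ for some $a\in\mathfrak a$ and $0\le f\in\mathfrak p$. Put $w=(|u|-f)^+$. Then $w\circ h\le|a|$, so $w\circ h\in\mathfrak a$ and $w\in\mathfrak p$. Now $|u|\le w+f$ gives $u\in\mathfrak p$.

(e) The inclusion $\supset$ is clear, and we may assume that $C$ and $N$ are nonempty. Let $f\in I(h^{-1}(C))$ and $\delta=\operatorname{dist}(\cdot,C)$. Put $u=0$ on $C$ and
$$u(y)=\frac1{\delta(y)}\sup_{x\in N}|f(x)|\,\bigl(\delta(y)-|h(x)-y|\bigr)^+\qquad(y\in M\setminus C).$$
Then $u$ is bounded and definable, and $|f|\le u\circ h$. The supremum is Lipschitz in $y$, so $u$ is continuous off $C$.

Suppose that $y_i\to y\in C$ and $u(y_i)>\varepsilon>0$. There are $x_i\in N$ with $|f(x_i)|>\varepsilon$ and $|h(x_i)-y_i|<\delta(y_i)$. Hence $h(x_i)\to y$, so $(x_i)$ has a cluster point in $h^{-1}(y)$. But $f$ vanishes there, a contradiction.

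Thus $u$ is continuous and lies in $I(C)$. By (a), every prime lying over a point of $\Sigma(C)$ contains $f$. ∎

By (b), the closed sets $C$ with $\mathfrak p\in\Sigma(C)$ form a prime filter in the lattice of closed sets. This lattice generates the Boolean algebra of definable subsets of $M$. So the filter is the trace of a unique ultrafilter $\alpha(\mathfrak p)$. An open set $U$ belongs to $\alpha(\mathfrak p)$ exactly when some $u\notin\mathfrak p$ vanishes off $U$. In particular, $\{u\ne0\}\in\alpha(\mathfrak p)$ whenever $u\notin\mathfrak p$.

**Localization.** Let $U\in\alpha(\mathfrak p)$ be open, and let $u\notin\mathfrak p$ vanish off $U$. By (c), $\mathfrak p$ lifts uniquely to $\Sigma(U)$. The carrier of the lift is the restriction of $\alpha(\mathfrak p)$, since $I(C)$ and $I(C\cap U)$ agree after inverting $u$. Applying (c) also to $u\circ h$, we see that replacing $h$ by $h^{-1}(U)\to U$ does not change $F_{\mathfrak p}$.

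## 3. A normal form

**Proposition 2.** *Let $\alpha$ be an ultrafilter of definable subsets of $M$, and let $e$ be the least dimension of a member. After replacing $M$ by an open member of $\alpha$, and $N$ by its preimage, there are:*

* *a set $S\in\alpha$, closed in $M$, with a homeomorphism onto an open cell $D\subset\mathbb R^e$;*
* *a finite simplicial complex $K$ and a union $P$ of open simplices of $K$;*
* *a function $\eta:K\to[0,1]$, affine on simplices and equal to $0$ or $1$ at each vertex;*
* *a homeomorphism identifying $N$ with $D\times P$,*

*with the properties below. Put $Z=\eta^{-1}(0)$ and*
$$g:D\times P\to D\times[0,1],\qquad g(s,x)=(s,\eta(x)).$$
*Call an open simplex $\tau\subset P$ escaping if $\overline\tau$ meets $Z\setminus P$. Let $n$ be the largest dimension of an escaping simplex, with $n=0$ if there is none.*

*(i) If $\alpha(\mathfrak p)=\alpha$, then $F_{\mathfrak p}$ is the fiber of $g_*$ over the image of $\mathfrak p$ in $\Sigma(S)=\Sigma(D\times\{0\})$.*

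*(ii) For $y\in S$ we have $h^{-1}(y)\cong P\cap Z$. Moreover, $\omega(y)=e+n$ if $n>0$, and $\omega(y)=0$ if $n=0$.*

*(iii) For $D'\subset D$ open and contractible and $\varepsilon:D'\to(0,1]$, put*
$$O(D',\varepsilon)=\{(s,x)\in D'\times P:\eta(x)<\varepsilon(s)\}.$$
*All inclusions between such sets are homotopy equivalences. These sets have the homotopy type of $T_y$ for every $y\in S$.*

*Proof.* Let $M\subset\mathbb R^m$, and choose a cell $S\in\alpha$ of dimension $e$. After permuting coordinates, $S$ is the graph of a map $\varphi$ on an open cell $D\subset\mathbb R^e$. Replace $M$ by $M\cap(D\times\mathbb R^{m-e})$, and define
$$\lambda:M\to D\times[0,1],\qquad\lambda(s,z)=\bigl(s,\min\{1,|z-\varphi(s)|\}\bigr).$$

We may assume that $N\subset\mathbb R^l$ is bounded. Identify $N$ with the graph of $\lambda\circ h$, and let $\overline N$ be its closure in $\mathbb R^l\times D\times[0,1]$. The projection $(\pi,\rho):\overline N\to D\times[0,1]$ is proper.

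Apply Hardt triviality to $\pi$. After shrinking $D$ to an open cell over which the graph of $\varphi$ still belongs to $\alpha$, we get
$$(\overline N,\ N,\ \rho^{-1}(0))=D\times(K,P,Z)$$
with $K$ compact. Triangulate $K$ compatibly with $P$ and $Z$, and subdivide barycentrically. Then $Z$ is a full subcomplex, so it is the zero set of a function $\eta$ of the required kind.

(i) The map $\lambda$ is proper at every point of $D\times\{0\}$. It maps $S=\lambda^{-1}(D\times\{0\})$ homeomorphically onto $D\times\{0\}$. By Lemma 1(e), $\mathfrak p$ is the only prime over $\lambda_*\mathfrak p$. So $F_{\mathfrak p}$ is the fiber of $(\lambda h)_*$ over $\lambda_*\mathfrak p$.

The maps $(\pi,\rho)$ and $(\pi,\eta)$ on $\overline N$ are both proper. Both have $D\times Z$ as the preimage of $D\times\{0\}$, and they agree on it. By Lemma 1(e), their spectral maps have the same fiber over $\lambda_*\mathfrak p$. Taking its preimage in $\Sigma(N)$ proves (i).

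(ii) Let $y=(s,\varphi(s))$. Since $K$ is compact, every sequence $(a_i)$ in $N$ satisfies
$$h(a_i)\to y\iff\lambda h(a_i)\to(s,0)\iff g(a_i)\to(s,0).\tag{3.1}$$
Hence $h^{-1}(y)=\{s\}\times(P\cap Z)$. Up to passing to subsequences, the sequences escaping over $y$ are those converging to a point of $\{s\}\times(Z\setminus P)$. The local dimension of $N$ at $(s',x)$ is $e+\max\{\dim\tau:\tau\subset P,\ x\in\overline\tau\}$. There are finitely many simplices, and the escaping ones have positive dimension. The formula for $\omega$ follows.

(iii) Let $0<t=\eta(x)<1$. Grouping the barycentric coordinates of $x$ gives $x=(1-t)x_0+tx_1$ with $\eta(x_j)=j$. Varying $t$ in $(0,1)$ keeps the point in the same open simplex. This motion deformation retracts both $O(D',\varepsilon)$ and $O(D',1)$ onto their subset $\{\eta\le\varepsilon/2\}$.

The inclusion $O(D',1)\subset O(D,1)$ is a homotopy equivalence because $D'$ and $D$ are contractible. So each $O(D',\varepsilon)\subset O(D,1)$ is a homotopy equivalence, which proves the first assertion.

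By (3.1), the families $T_y(r)$ and $O(B(s,r),r)$ are mutually cofinal as $r\to0$. Choose small members $O_1\subset T_1\subset O_2\subset T_2$. Both $O_1\subset O_2$ and $T_1\subset T_2$ are homotopy equivalences. Hence $T_1\subset O_2$ has a left and a right homotopy inverse. ∎

Thus every ultrafilter has a member on which the three invariants are constant. By compactness of the space of ultrafilters, finitely many of these members cover $M$. This gives the partition in the Theorem. Since two members of $\alpha(\mathfrak p)$ always meet, we may compute the invariants on $S$, and we obtain
$$\mu=\max\{\dim(P\cap Z),\ n-1\}.\tag{3.2}$$

**Notation for §§4–7.** We work in the normal form. We regard $\mathfrak p$ as a prime of $A(D)$ with carrier $\alpha$, and write $\mathfrak p_0$ for its image in $\Sigma(D\times\{0\})\subset\Sigma(D\times[0,1])$. Put $F=g_*^{-1}(\mathfrak p_0)$, and let $X$ be its set of closed points. As $F$ is the spectrum of a ring, $F$ and $X$ are quasi-compact, and every point of $F$ specializes to a point of $X$.

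All members of $\alpha$ have dimension $e$, so each contains an open cell belonging to $\alpha$. For the same reason:

$(\ast)$ For every dense open $D'\subset D$, some $u\in A(D)\setminus\mathfrak p$ vanishes off $D'$.

For $Q$ closed in $P$, put $F(Q)=F\cap\Sigma(D\times Q)$ and $X(Q)=X\cap F(Q)$. These are the fiber and its closed points for the map $g|_{D\times Q}$.

For an open simplex $\tau\subset P$, put $Q_\tau=P\cap\overline\tau$. The closed sets $F(Q_\tau)$ cover $F$. If $\tau$ is not escaping, then $g|_{D\times Q_\tau}$ is proper at every point of $D\times\{0\}$. So Lemma 1(e) gives
$$F(Q_\tau)\subset F(P\cap Z)\qquad(\tau\text{ not escaping}).\tag{3.3}$$

## 4. Finite and infinite fibers

**Lemma 3.** *If $\mu=-1$, then $F$ is empty. If $\mu=0$, then $F$ is finite and discrete.*

*Proof.* The first claim follows from (3.2) and (3.3). Let $\mu=0$. Then $P\cap Z$ is finite, and $F(\{x\})$ is a single point for each $x\in P\cap Z$. It suffices to show that $|F(Q_\tau)|\le1$ for every escaping $\tau$, since $F$ is then a finite union of closed points.

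Such a $\tau$ is an edge with one vertex in $Z\setminus P$ and the other outside $Z$. So $\eta$ identifies $Q_\tau$ with $J=(0,1)$ or $J=(0,1]$.

Let $f\in A(D\times J)$. The cluster set of $f$ at $(s,0)$ is a nonempty compact interval. The frontier of the graph of $f$ has dimension at most $e$. So this interval is a point for all $s$ in some dense open set $D'\subset D$, and $f$ extends continuously to $D'\times\{0\}$.

Take $u$ as in $(\ast)$ and put $w(s,t)=u(s)(1-t)$. Then $w\notin\mathfrak p_0$, and $wf$ extends to some $\widetilde f\in A(D\times[0,1])$. For $\mathfrak q\in F(Q_\tau)$, we have $f\in\mathfrak q$ if and only if $\widetilde f\in\mathfrak p_0$. This determines $\mathfrak q$. ∎

Write $\mathbb I=[0,1]$.

**Lemma 4.** *If $\mu\ge0$, then $P$ has a closed subset $Q\cong\mathbb I^\mu\times J$ on which $\eta$ is the projection to $J$, where $J=\{0\}$ or $J=(0,c]$. Consequently $F\neq\emptyset$, and $|X|\ge2^{\aleph_0}$ if $\mu\ge1$.*

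*Proof.* If $\mu=\dim(P\cap Z)$, take a cube in $P\cap Z$.

Otherwise there is an escaping simplex $\tau$ of dimension $\mu+1$, and $\tau\not\subset Z$. Choose $z\in\overline\tau\cap(Z\setminus P)$. The affine function $\eta$ vanishes at $z$ and is positive on $\tau$. Take an affine $\mu$-cube in a level set $\tau\cap\{\eta=c\}$. Let $Q$ be the cone over this cube with vertex $z$, with the vertex removed. Then $Q\subset\tau$, and $Q$ is closed in $P$ because $z\notin P$.

The closed sets $F(\{w\}\times J)$, for $w\in\mathbb I^\mu$, are nonempty by Lemma 1(d) and pairwise disjoint by Lemma 1(b). Each contains a point of $X$. ∎

## 5. Shape and cohomology

A *compactification* of a set $O$ is an embedding $O\subset Y$ with dense image in a compact definable set. Call it *good* if it is a homotopy equivalence. Every $f\in A(O)$ extends to some compactification, namely the closure of its graph over a given one. The use of all compactifications at once comes from [FG2]. The next proof uses the standard retraction onto the core of a simplicial complex; cf. [DK].

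**Lemma 5.** *For every compactification $Y$ of $O$, there is a good compactification $Y'$ with a map $Y'\to Y$ extending the identity of $O$.*

*Proof.* Triangulate $Y$ compatibly with $O$. In the barycentric subdivision, write a point as $x=\sum t_\tau b_\tau$, where $b_\tau$ is the barycenter of the original open simplex $\tau$. The point $x$ lies in the largest $\tau$ with $t_\tau>0$. For $x\in O$ we may therefore define
$$r(x)=\sum_{\tau\subset O}t_\tau b_\tau\Big/\sum_{\tau\subset O}t_\tau .$$
This retracts $O$ onto the compact subcomplex $E\subset O$ spanned by the barycenters lying in $O$. The segment from $x$ to $r(x)$ lies in $O$, and $r$ is constant on it.

Let $Y'\subset Y\times E$ be the closure of the graph of $r$. The homotopy
$$(x,z)\mapsto((1-\theta)x+\theta z,\ z),\qquad 0\le\theta\le1,$$
preserves the graph, and hence its closure. It deformation retracts both onto the diagonal of $E$. So $Y'$ is good. ∎

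*Proof of Theorem (2).* Consider the sets
$$U(D',\varepsilon)=\{(s,t):s\in D',\ 0\le t<\varepsilon(s)\},$$
where $D'\in\alpha$ is an open cell and $\varepsilon:D'\to(0,1]$. They are open members of $\alpha(\mathfrak p_0)$. Every open member $U$ contains one of them. Indeed, the definable function $s\mapsto\sup\{t\le1:\{s\}\times[0,t)\subset U\}$ is positive and continuous on some open cell in $\alpha$.

So the preimages $O(D',\varepsilon)=g^{-1}(U(D',\varepsilon))$ form a family $\mathcal O$ directed by reverse inclusion. By localization, $F\subset\Sigma(O)$ for each $O\in\mathcal O$.

Consider all pairs $(O,Y)$ with $O\in\mathcal O$ and $Y$ a compactification of $O$. Put $(O,Y)\le(O',Y')$ if $O'\subset O$ and this inclusion extends to a map $Y'\to Y$. Such an extension is unique. The system is directed, as one sees by taking closures in products. Let $L=\varprojlim Y$, a compact Hausdorff space.

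By Lemma 5, the good compactifications are cofinal. By Proposition 2(iii), they are compact polyhedra of the homotopy type of $T_y$, and the bonding maps between them are homotopy equivalences. The continuity of shape and of Čech cohomology for inverse limits of compact Hausdorff spaces [MS, ES] now shows that $L$ has the shape and the cohomology of $T_y$.

*Step 1: a continuous map $\kappa:F\to L$.* Let $Y$ be compact. The functions in a prime of $A(Y)$ have a common zero, since otherwise a finite sum of their squares would be a unit. This zero is unique. Indeed, two distinct points admit functions $f_1,f_2$ with $f_1f_2=0$, each nonzero at one of them.

This defines $\nu:\Sigma(Y)\to Y$, with $\nu(\Sigma(C))\subset C$ for closed $C$. If $B$ is an open neighborhood of $\nu(\mathfrak q)$, then $\Sigma(Y)\setminus\Sigma(Y\setminus B)$ is a neighborhood of $\mathfrak q$ that $\nu$ maps into $\overline B$. So $\nu$ is continuous. The maps $F\subset\Sigma(O)\to\Sigma(Y)\to Y$ are compatible, and they define $\kappa$.

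*Step 2: $\kappa$ is surjective.* Its image is compact, so it suffices to show that the image is dense. Let $\xi\in L$, fix $(O,Y)$ with $O=g^{-1}(U)$, and let $C$ be a closed neighborhood of the coordinate $\xi_Y$ in $Y$.

For every $O'\subset O$ in $\mathcal O$, the point $\xi_Y$ comes from a compactification of $O'$. So it lies in the closure of $O'$ in $Y$, and $C$ meets $O'$. Thus $g(C\cap O)$ meets every open member of $\alpha(\mathfrak p_0)$, and its closure in $U$ belongs to $\alpha(\mathfrak p_0)$. By Lemma 1(d), there is $\mathfrak q\in F\cap\Sigma(C\cap O)$. Then $\kappa(\mathfrak q)_Y\in C$.

*Step 3: $\kappa$ is injective on $X$.* Let $\mathfrak q_1\ne\mathfrak q_2$ be points of $X$. The ideal $\mathfrak q_1+\mathfrak q_2$ meets the multiplicative set $\{u\circ g:u\notin\mathfrak p_0\}$. Otherwise a prime containing the ideal and avoiding that set would be a common specialization of $\mathfrak q_1$ and $\mathfrak q_2$ in $F$.

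Write $u\circ g=f_1+f_2$ with $f_i\in\mathfrak q_i$ and $u\notin\mathfrak p_0$. Choose $O\in\mathcal O$ on which $u\circ g$ has no zero, and put
$$\psi=\frac{|f_1|}{|f_1|+|f_2|}\in A(O).$$
The denominator is at least $|u\circ g|$, so it lies in neither prime. Hence $\psi\in\mathfrak q_1$ and $1-\psi\in\mathfrak q_2$. In a compactification to which $\psi$ extends, it takes the values $0$ and $1$ at the images of the two primes.

*Step 4: conclusion.* Since $L$ is Hausdorff, $\kappa$ is constant under specialization. So $\kappa|_X:X\to L$ is a continuous bijection from a quasi-compact space to a Hausdorff space, and hence a homeomorphism.

The map $\kappa$ is closed, and an open set containing a point of $X$ contains the whole $\kappa$-fiber of that point. Given an open cover $(B_i)$ of $F$, the sets $L\setminus\kappa(F\setminus B_i)$ therefore form an open cover of $L$ whose pullback refines $(B_i)$. Pullback preserves nerves because $\kappa$ is surjective. Hence $\check H^*(F;G)\cong\check H^*(L;G)$.

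Finally, $\check H^0(F;\mathbb Z)$ is the group of locally constant integer-valued functions. Its rank $b_0(T_y)$ is finite, so it is the number of components of $F$. ∎

With Lemmas 3 and 4, this also proves Theorem (1), except for the upper bound $2^{\aleph_0}$, which is proved in §7.

## 6. Topological dimension

*Proof of Theorem (3).* For normal spaces, $\dim\le\operatorname{Ind}$ [E]. So it suffices to prove that $\operatorname{Ind}X\le\mu\le\dim X$.

*Upper bound.* We use induction on $\mu$, for all maps and primes at once. If $\mu=-1$, then $X$ is empty.

Let $\mu\ge0$, and let $E_0,E_1\subset X$ be disjoint closed sets. By compactness, they have disjoint images in some term $(O,Y)$ of the system of §5. Write $O=g^{-1}(U)$. Choose a polynomial $\psi$ on $Y$ that is $<0$ on the image of $E_0$ and $>1$ on the image of $E_1$.

For $c\in[0,1]$, the closed sets $X\cap\Sigma(O\cap\{\psi\le c\})$ and $X\cap\Sigma(O\cap\{\psi\ge c\})$ cover $X$. The first misses $E_1$ and the second misses $E_0$. So their intersection separates $E_0$ from $E_1$. By Lemma 1(b), this intersection is the set of closed points of the fiber over $\mathfrak p_0$ for the map
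$$g_c=g|_{O_c}:O_c\to U,\qquad O_c=O\cap\{\psi=c\}.$$
It remains to find $c$ with $\mu(g_c,\mathfrak p_0)\le\mu-1$.

Let $P'$ be the union of the sets $Q_\tau$ with $\tau$ escaping, and let $P''$ be the union of the other sets $Q_\tau$. A function on a nonempty definable set has only finitely many level sets of full dimension. By (3.2), we can therefore choose $c$ with
$$\dim\bigl(O_c\cap(D\times(P\cap Z))\bigr)\le e+\mu-1,\qquad \dim\bigl(O_c\cap(D\times P')\bigr)\le e+\mu .$$
The first inequality gives $\dim g_c^{-1}(s,0)\le\mu-1$ for all $s$ outside a set of dimension less than $e$. That set does not belong to $\alpha$.

A sequence that escapes over $(s,0)\in U$ for $g_c$ also escapes for $g$, because $O_c$ is closed in $g^{-1}(U)$. It eventually avoids the closed set $D\times P''$, on which $g$ is proper at $(s,0)$. Outside that set, $O_c$ is contained in $D\times P'$. By the second inequality, the map $g_c$ has $\omega(s,0)\le e+\mu$. Hence $\mu(g_c,\mathfrak p_0)\le\mu-1$.

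*Lower bound.* By Lemma 4, we may assume that $\mu\ge1$. Take $Q=\mathbb I^\mu\times J$ from that lemma, and put $Q'=\partial\mathbb I^\mu\times J$. At points of $D\times\{0\}$, the tubes of $g|_{D\times Q}$ are contractible, and those of $g|_{D\times Q'}$ have the homotopy type of the sphere $S^{\mu-1}$.

By Theorem (2), the restriction map
$$\check H^{\mu-1}(X(Q);\mathbb Z)\to\check H^{\mu-1}(X(Q');\mathbb Z)$$
is a homomorphism $\mathbb Z\to\mathbb Z^2$ if $\mu=1$, and $0\to\mathbb Z$ otherwise. It is not surjective, so $\check H^\mu(X(Q),X(Q');\mathbb Z)\ne0$. Thus $\dim X\ge\dim X(Q)\ge\mu$. ∎

## 7. Krull dimension

We describe primes by convex valuation rings, as is customary in the theory of real closed rings [S, T].

Let $x$ be a point of $N$ in an elementary extension of $\mathbb R$. Let $W$ be a convex subring of that extension, with maximal ideal $\mathfrak m_W$. Evaluation at $x$ maps $A(N)$ into $W$, so
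$$\mathfrak q(x,W)=\{f\in A(N):f(x)\in\mathfrak m_W\}$$
is a prime ideal. We write $\mathbb R\langle x\rangle$ for the definable closure of $\mathbb R$ and $x$. We say that $x$ *realizes* an ultrafilter if it lies in the extension of each member.

**Lemma 6.** *Let $x$ realize $\alpha(\mathfrak q_0)$, and let $\mathfrak q\supset\mathfrak q_0$ be prime. Then*
$$W_{\mathfrak q}=\{c\in\mathbb R\langle x\rangle:\ |c\,u(x)|\le1\text{ for some }u\in A(N)\setminus\mathfrak q\}$$
*is a convex subring, and $\mathfrak q=\mathfrak q(x,W_{\mathfrak q})$.*

*Proof.* The set $W_{\mathfrak q}$ is convex, contains $\mathbb R$ and is closed under products. So it is a subring.

If $u\notin\mathfrak q$, then $\{u\neq0\}\in\alpha(\mathfrak q_0)$. So $u(x)\ne0$, and $u(x)$ is a unit of $W_{\mathfrak q}$.

Conversely, let $f(x)$ be a unit. Then $|u(x)|\le|f(x)|$ for some $u\notin\mathfrak q$. The function $w=(|u|-|f|)^+$ vanishes at $x$, so $w\in\mathfrak q_0$. Since $|u|\le|f|+w$, we get $f\notin\mathfrak q$. ∎

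**Lemma 7.** *In the normal form, let $s$ realize $\alpha$, and put $k=\mathbb R\langle s\rangle$. There is exactly one convex subring $V\subset k$ with $\mathfrak q(s,V)=\mathfrak p$.*

*Proof.* Existence follows from Lemma 6. Let $c\in k$ with $|c|\le1$. Then $c=f(s)$ for a bounded definable function $f$ on $D$, which may be discontinuous but is continuous on a dense open set $D'$. With $u$ as in $(\ast)$, we have $uf\in A(D)$, and $u(s)$ is a unit of $V$. So $c\in\mathfrak m_V$ if and only if $uf\in\mathfrak p$. This determines $\mathfrak m_V$, and hence $V$. ∎

We use the following consequence of the Wilkie inequality [D2, §5].

**Valuation inequality.** *Suppose that the structure is polynomially bounded, and let $\Lambda$ be the field of those $\lambda\in\mathbb R$ for which $t\mapsto t^\lambda$ is definable. Let $\mathbb R\preceq k\preceq k'$, with $k'$ generated over $k$ by $j$ elements under definable closure. If $v$ is the valuation of a convex subring of $k'$, then*
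$$\dim_\Lambda\bigl(v(k'^\times)/v(k^\times)\bigr)\le j.$$

The result in [D2] concerns $T$-convex subrings; by polynomial boundedness, every convex subring is $T$-convex. If $v$ is trivial on $k$, one applies it with constants for the elements of $k$. In the semialgebraic case it is the classical bound of rational rank by transcendence degree.

*Proof of Theorem (4). Lower bound.* We may assume that $\mu\ge0$. Take $s,k,V$ as in Lemma 7. In an elementary extension of $k$, choose $t=(t_1,\dots,t_\mu)$ such that:

* each $t_i$ is greater than every element of $\mathfrak m_V$ and less than every positive unit of $V$;
* $t_i<t_{i+1}^{\,l}$ for all $i<\mu$ and all integers $l\ge1$.

Any finitely many of these conditions are satisfied by suitable positive units of $V$. So $t$ exists by compactness.

For $0\le i<\mu$, put $W_i=\{c:|c|\le t_{i+1}^{-l}\text{ for some }l\ge1\}$. Let $W_\mu$ be the convex hull of $V$. These are convex subrings, with $W_0\supset\dots\supset W_\mu\supset V$.

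If $c\in k\setminus V$, then $|c|^{-1/l}\in\mathfrak m_V$, so $|c|>t_i^{-l}$ for all $i$ and $l$. Hence $W_i\cap k=V$ for all $i$. Also, $t_i$ is a unit of $W_{i-1}$ but not of $W_i$. So the primes $\mathfrak q((s,t),W_i)$ form a chain of length $\mu$ in $\Sigma(D\times\mathbb I^\mu)$, lying over $\mathfrak p$.

Take $Q=\mathbb I^\mu\times J$ from Lemma 4, and regard this chain as lying in $\Sigma(D\times\mathbb I^\mu\times\{0\})$. The set $D\times Q$ is dense in $D\times\mathbb I^\mu\times\overline J$. By Lemma 1(d), the chain lifts to $F(Q)$.

*Upper bound.* Assume that the structure is polynomially bounded. Let $\mathfrak q_0\subsetneq\dots\subsetneq\mathfrak q_r$ be a chain in $F$. Let $(s,x)$ realize $\alpha(\mathfrak q_0)$, and put
$$k=\mathbb R\langle s\rangle,\qquad k'=\mathbb R\langle s,x\rangle,\qquad W_i=W_{\mathfrak q_i}\subset k'.$$
Then $W_0\supset\dots\supset W_r$. We have $u(s)\ne0$ for every $u\in A(D)\setminus\mathfrak p$. So $s$ lies in every open member of $\alpha$, and therefore realizes $\alpha$. By Lemmas 6 and 7, $W_i\cap k=V$ for all $i$.

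Choose $0\le f_i\in\mathfrak q_i\setminus\mathfrak q_{i-1}$, and put $t_i=f_i(s,x)$ for $1\le i\le r$. Then $t_i$ is a unit of $W_j$ exactly when $j<i$. Let $v$ be the valuation of $W_r$.

We claim that $v(t_1),\dots,v(t_r)$ are $\Lambda$-independent modulo $v(k^\times)$. Otherwise some product
$$c\,t_j\prod_{i>j}t_i^{\lambda_i}\qquad(c\in k^\times,\ \lambda_i\in\Lambda)\tag{7.1}$$
is a unit of $W_r$, and hence of every $W_i$. By convexity, real powers of positive units are units. Looking in $W_{j-1}$, we find that $c$ is a unit there. So $c$ is a unit of $V$, and hence of $W_j$. Looking in $W_j$, we then find that $t_j$ is a unit of $W_j$, a contradiction.

Put $t_0=\eta(x)$. There are two cases.

*Case $t_0=0$.* Then $x$ lies in $P\cap Z$. So $k'$ is generated over $k$ by at most $\mu$ elements, and the valuation inequality gives $r\le\mu$.

*Case $t_0>0$.* Let $\tau\subset P$ be the open simplex containing $x$. Then $\mathfrak q_0\in F(Q_\tau)\setminus F(P\cap Z)$, so $\tau$ is escaping by (3.3). Thus $k'$ is generated over $k$ by at most $n\le\mu+1$ elements.

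We show that $ct_0\in\mathfrak m_{W_0}$ for every $c\in k$. Write $|c|=f(s)$ with $f\ge0$ definable and continuous on a dense open set $D'$. Take $u$ as in $(\ast)$. The function
$$(s',t)\mapsto u(s')\min\{1,\ t\,f(s')\}$$
lies in $A(D\times[0,1])$ and vanishes on $D\times\{0\}$. So it lies in $\mathfrak p_0$, and $u(s)\min\{1,|c|t_0\}\in\mathfrak m_{W_0}$. Since $u(s)$ is a unit, $ct_0\in\mathfrak m_{W_0}$.

Therefore a product (7.1) with $j=0$ is not a unit of $W_0$ either. So $v(t_0),\dots,v(t_r)$ are independent modulo $v(k^\times)$. The valuation inequality gives $r+1\le\mu+1$.

*Necessity of polynomial boundedness* (cf. [T]). If the structure is not polynomially bounded, then $\exp$ is definable [Mi]. On $[0,1]$ put $f_0(t)=t$ and $f_{i+1}=\exp(-1/f_i)$, with value $0$ at $0$. Take a positive infinitesimal $t$, and let $W_i$ be the convex hull of $\mathbb R[1/f_i(t)]$. The primes $\mathfrak q(t,W_i)$ form a decreasing chain, and $f_{i+1}\in\mathfrak q(t,W_i)\setminus\mathfrak q(t,W_{i+1})$. So the map from $[0,1]$ to a point has $\mu=1$ and a fiber of infinite Krull dimension. ∎

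*End of the proof of Theorem (1).* We show that $|\Sigma(N)|\le2^{\aleph_0}$ in the semialgebraic case. By Lemma 6, a prime is determined by its carrier and a convex subring of $\mathbb R\langle x\rangle$, where $x$ realizes the carrier. This field has finite transcendence degree over $\mathbb R$, so it has finitely many convex subrings.

The carrier is determined by the signs of polynomials at $x$. The values at $x$ of the polynomials of degree at most $l$ form a finite-dimensional ordered real vector space. Such a space is lexicographically ordered. So the signs in degree at most $l$ are determined by a finite list of real linear forms. Letting $l$ vary, we get at most $2^{\aleph_0}$ carriers. ∎

## 8. Consequences

**Corollary 8.** *For a fixed $h$, the spaces $X_{\mathfrak p}$ have only finitely many shapes, and the finite fibers of $h_*$ have bounded size. All fibers of $h_*$ are finite if and only if $h$ has finite fibers and its restriction to $\{x\in N:\dim_xN\ge2\}$ is proper.*

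*Proof.* The first assertion holds because the partition is finite. The condition in the second says that $\dim h^{-1}(y)\le0$ and $\omega(y)\le1$ for all $y$. This is equivalent to $\mu(h,\mathfrak m_y)\le0$ for all $y$, and it implies $\mu(h,\mathfrak p)\le0$ for all $\mathfrak p$. ∎

**Corollary 9 (arbitrary embeddings).** *Let $h$ be the inclusion of any definable subset $N\subset M$.*

* *If $N\in\alpha(\mathfrak p)$, then $F_{\mathfrak p}$ is a point.*
* *If $\operatorname{cl}_MN\notin\alpha(\mathfrak p)$, then $F_{\mathfrak p}$ is empty.*
* *Otherwise $\mu=\dim_yN-e(\mathfrak p)-1$, and $X_{\mathfrak p}$ has the shape of the link of $N$ at $y$, with $y$ as in the Theorem.*

*Proof.* At $y\in N$ the inclusion is proper, and $T_y$ is contractible by the local conic structure. At $y\notin\operatorname{cl}_MN$ the tube is empty. At $y\in\operatorname{cl}_MN\setminus N$ we have $h^{-1}(y)=\emptyset$ and $\omega(y)=\dim_yN$, and $T_y$ is the product of the link with an interval. ∎

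In the setting of [F, Theorem 1.4], the set $M\setminus N$ is closed and belongs to $\alpha(\mathfrak p)$. So $\mu=d-e(\mathfrak p)-1$. By [F, Lemma 5.1(ii),(iv)], $\widehat{\mathfrak p}\mathcal S(M)$ is a $z$-ideal, and $\widehat{\mathfrak p}$ lies in the same sets $\Sigma(C)$ as $\mathfrak p$. Its depth, the least dimension of the zero set of one of its elements, is therefore $e(\mathfrak p)$. Thus Fernando's criterion is the case $\mu=0$ of Corollary 9.

**Remark 10 (a correction).** Theorem 1.3(ii) of [F] concerns dense embeddings for which $Y=M\setminus N$ has local codimension at least $2$. It asserts that the fiber is infinite over every prime in the closure of $Y$. This is true for closed $Y$, but not in general. Take $M=\mathbb R^3$ and $Y=\{(t,0,0):t>0\}$. Then $\mathfrak m_0$ lies in the closure of $Y$, but its fiber is a point because $0\in N$. By Corollary 9, the correct condition is $Y\in\alpha(\mathfrak p)$.

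**Examples.** Both examples are semialgebraic.

(a) Let $M$ be the cone over a nonempty compact polyhedron $B$, and let $N$ be $M$ minus the vertex. The fiber over the vertex has Krull dimension $\dim B$, and its space of closed points has the shape of $B$. So every compact polyhedral shape occurs, already for open dense embeddings.

(b) Let $h(u,v)=(u,uv)$ on $\mathbb R^2$. For $y=(0,c)$ with $c\ne0$, we have $h^{-1}(y)=\emptyset$ and $\omega(y)=2$, and $T_y$ has two contractible components. So the fiber over $\mathfrak m_y$ has dimension $1$ and two components. Over every prime with $e(\mathfrak p)=1$ whose carrier contains the vertical axis, the fiber has exactly two points.

Finally, we pass to unbounded functions. The ring $\mathcal S(M)$ is the localization of $A(M)$ at the functions without zeros. So $\operatorname{Spec}\mathcal S(M)$ is the subspace of $\Sigma(M)$ formed by the primes containing no such function. For dense semialgebraic embeddings, the next statement is contained in [F, Lemma 1.1].

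**Proposition 11.** *Suppose that $h$ is proper at every point of $h(N)$, as holds for all embeddings and all proper maps. Then the fiber of $\operatorname{Spec}\mathcal S(N)\to\operatorname{Spec}\mathcal S(M)$ over $\mathfrak p$ is either empty or equal to $F_{\mathfrak p}$. So the Theorem describes all its nonempty fibers.*

*Proof.* Suppose that some $\mathfrak q\in F_{\mathfrak p}$ contains a function $f$ without zeros. Put
$$u(y)=\min\Bigl\{1,\ \inf_{x\in N}\bigl(|f(x)|+|h(x)-y|\bigr)\Bigr\}.$$
Then $u\in A(M)$ and $0\le u\circ h\le|f|$, so $u\in\mathfrak p$. If $u(y)=0$ for some $y\in h(N)$, properness at $y$ produces a zero of $f$. Hence $u\circ h$ has no zeros. It lies in every prime of $F_{\mathfrak p}$, so no prime of $F_{\mathfrak p}$ belongs to $\operatorname{Spec}\mathcal S(N)$. ∎

For other maps, I make no claim about the fibers for the unbounded rings.
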